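\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Generic Uniform Absence of Eigenvalues]{Generic Uniform Absence of Eigenvalues for Dynamically Defined Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Schr\"odinger operators in $\ell^2(\Z)$ whose potentials arise by evaluating a continuous function along the orbits of a homeomorphism. For every minimal homeomorphism of a Cantor set, we show that a generic sampling function produces a family in which no operator has an eigenvalue. For a homeomorphism of an arbitrary compact metric space and an arbitrary probability measure, invariant or not, we show that eigenvalues are generically absent almost surely if and only if almost every point is recurrent. We also prove a topological version of this equivalence. No repetition property is assumed.
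\end{abstract}

\maketitle

\section{Introduction}

For a bounded sequence $V : \Z \to \R$, let $H_V$ be the operator in $\ell^2(\Z)$ given by
\begin{equation}\label{oper}
(H_V \psi)(n) = \psi(n+1) + \psi(n-1) + V(n) \psi(n).
\end{equation}
Given a homeomorphism $T$ of a compact metric space $\Omega$ and a real-valued $f \in C(\Omega)$, we put
\begin{equation}\label{pot}
V_{f,\omega}(n) = f(T^n \omega), \qquad H_{f,\omega} = H_{V_{f,\omega}}.
\end{equation}
We ask for which $\omega$ the operator $H_{f,\omega}$ is free of eigenvalues when $f$ is generic with respect to the uniform norm. One may try to prove this for a residual set of $\omega$, for almost every $\omega$, or for every $\omega$. The last property is known as uniform absence of eigenvalues. The distinction matters, since even for minimal $T$ the presence of eigenvalues can depend on $\omega$; see \cite{js}.

Boshernitzan and Damanik \cite{bd} obtained results of the first two kinds for minimal systems that have, respectively, their topological or metric repetition property. These properties ask for orbits that begin with many approximate repetitions of one block, so that Gordon's lemma \cite{g} can be used. They hold for all minimal shifts on tori. On the other hand, they fail for the skew-shift on $\T^2$ with badly approximable frequency \cite{bd} and for almost every skew-shift on $\T^k$, $k \ge 3$ \cite{bd2}. They also fail for the Thue--Morse subshift, which has no cubes. Quasi-periodic operators on $\Z^d$ were treated along similar lines by Han and Yang \cite{hy}.

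More recently, Avila and Damanik have announced generic almost sure absence of eigenvalues for general ergodic base dynamics; they refer to this theorem in \cite[Section~1]{ad2}. We have not seen the manuscript. As we recall from lecture announcements entitled \emph{Deterministic delocalization}, the result holds in every dimension and rests on a Hellmann--Feynman formula for the integrated density of states.

An almost sure statement leaves a null set of phases undecided, and uniform results have relied on special structure. Examples are Sturmian potentials (Damanik, Killip, and Lenz \cite{dkl}) and generic sampling functions over minimal translations of Cantor groups (Damanik and Gan \cite{dg}). Uniform absence of eigenvalues is posed as a question in \cite{hp} even for two-interval codings of rotations. Our main result is that it is the generic behavior over every minimal Cantor system.

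\begin{theorem}\label{unifthm}
Let $T$ be a minimal homeomorphism of a Cantor set $\Omega$. Then there is a residual set $\mathcal{F} \subseteq C(\Omega)$ such that for every $f \in \mathcal{F}$ and every $\omega \in \Omega$, the operator $H_{f,\omega}$ has no eigenvalues.
\end{theorem}

This covers every aperiodic minimal subshift over a finite alphabet. The subshift may be cube-free, have positive entropy, or carry uncountably many ergodic measures. It follows that, generically, all operators in the family have purely singular continuous spectrum; see Subsection~\ref{ss.sc}.

For general $\Omega$ and $T$, we determine exactly what should replace the two repetition properties of \cite{bd}.

\begin{definition}
A point $\omega \in \Omega$ is recurrent if $\inf_{n \not= 0} \mathrm{dist}(T^n \omega, \omega) = 0$.
\end{definition}

\begin{theorem}\label{measthm}
Let $T$ be a homeomorphism of a compact metric space $\Omega$ and let $\nu$ be a Borel probability measure on $\Omega$, not necessarily invariant. The following are equivalent:
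\begin{itemize}
\item[{\rm (i)}] $\nu$-almost every point is recurrent.
\item[{\rm (ii)}] For $f$ in a residual subset of $C(\Omega)$, $H_{f,\omega}$ has no eigenvalues for $\nu$-almost every $\omega$.
\end{itemize}
\end{theorem}

By Poincar\'e's theorem, (i) holds for invariant measures. For ergodic $\nu$ we thus recover the one-dimensional case of the result announced by Avila and Damanik, and we claim no priority for that case. If $T$ is minimal, however, (i) holds for every $\nu$. For any minimal shift or skew-shift on a torus, one can therefore exclude eigenvalues at any prescribed countable set of phases, or almost everywhere on a prescribed curve.

\begin{theorem}\label{topthm}
Let $T$ be a homeomorphism of a compact metric space $\Omega$. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] The recurrent points are dense in $\Omega$.
\item[{\rm (ii)}] For $f$ in a residual subset of $C(\Omega)$, $H_{f,\omega}$ has no eigenvalues for $\omega$ in a residual subset of $\Omega$.
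\end{itemize}
\end{theorem}

Let us describe the proofs. As in Simon's Wonderland theorem \cite{s}, Baire's theorem reduces matters to a density statement: we have to destroy the eigenvectors that are close to one fixed vector. A contraction argument yields a small perturbation of $f$ after which the eigenvalues of all these eigenvectors belong to a finite set. Since eigenvalues are simple, only finitely many of the eigenvectors survive along each orbit. A survivor can be destroyed by moving its eigenvalue inside the essential spectrum. This suffices for Theorems~\ref{measthm} and \ref{topthm}. For Theorem~\ref{unifthm}, the difficulty is that destroying one eigenvector may bring others back. We overcome it by constructing an arbitrarily sparse clopen set, containing the survivors at a given energy, on which $f$ can be changed at will without creating new ones elsewhere. The other energies are protected by a device from \cite{ad3}.

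Section~\ref{secbal} contains the two basic perturbation arguments. Theorems~\ref{measthm} and \ref{topthm} are proved in Section~\ref{secrec} and Theorem~\ref{unifthm} in Section~\ref{seccantor}. Section~\ref{secfrc} discusses consequences and limitations, and answers a question on Gordon potentials raised in \cite{bd}.

\section{Localized Eigenvectors and Balanced Potentials}\label{secbal}

All sequences are real. We write $\|\cdot\|$ for the norm of $\ell^2(\Z)$ and $\|\cdot\|_I$ for that of $\ell^2(I)$. For potentials, $V_k \to V$ means pointwise convergence with a uniform bound. Closedness and (semi)continuity refer to this notion.

Let $\varphi$ be a finitely supported unit vector with $\varphi(0) > 0$. Fix an integer interval $S = [-R,R]$ containing its support, and set
$$
\kappa = \frac{\varphi(0)}{1000}, \quad B_r = \{ \chi : \|\chi - \varphi\| \le r \}, \quad \varphi_x = \varphi(\cdot - x), \quad S_x = S + x .
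$$
Note that $B_r$ is weakly compact and stable under multiplication by $1_S$, and that
\begin{equation}\label{overlap}
\langle \xi, \chi \rangle \ge \tfrac{7}{16} \quad \text{for } \xi, \chi \in B_{1/4}.
\end{equation}
Let $\cL$ be the set of $V$ for which $H_V$ has an eigenvector in $B_{\kappa/2}$. By \eqref{overlap}, the corresponding eigenvalue $E(V)$ is unique. We also need a relaxed notion of eigenvalue. For $0 < r < 1$, let
$$
\Lambda_r(V) = \{ \lambda \in \R : H_V \chi = \lambda \chi' \text{ for some } \chi, \chi' \in B_r \}.
$$
If $V \in \cL$, then $E(V) - E \in \Lambda_{\kappa/2}(V - E)$ for every $E \in \R$.

Suppose that $V_k \to V$ and $H_{V_k} \chi_k = \lambda_k \chi_k'$ with $\chi_k, \chi_k' \in B_r$. Then the $\lambda_k$ are bounded. Along a subsequence, $\lambda_k \to \lambda$ and $\chi_k, \chi_k'$ converge weakly to some $\chi, \chi' \in B_r$, and $H_V \chi = \lambda \chi'$. In particular, $\cL$ is closed and $E(\cdot)$ is continuous on $\cL$. Put
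$$
K(f) = K_\varphi(f) = \{ \omega \in \Omega : V_{f,\omega} \in \cL \}.
$$
The set $\{ (f,\omega) : \omega \in K(f) \}$ is closed. Hence $K(f)$ is compact, and for compact $U$, the condition $K(f) \cap U = \emptyset$ is open in $f$.

Choose a countable dense set $\Phi$ of vectors $\varphi$ as above. An eigenvector cannot vanish at both $0$ and $1$, so
\begin{equation}\label{reduction}
H_{f,\omega} \text{ has an eigenvalue} \iff \{ \omega, T\omega \} \cap \bigcup_{\varphi \in \Phi} K_\varphi(f) \not= \emptyset .
\end{equation}
We can therefore work with one $\varphi$ at a time.

Let $\cW$ be the space of bounded sequences that are constant on $S$. Define
\begin{align*}
p(V) & = \sup \{ W(0) - \tfrac14 \|W\|_\infty : W \in \cW, \ \Lambda_{1/4}(V+W) \cap (-\infty,0] \not= \emptyset \}, \\
q(V) & = \inf \{ W(0) + \tfrac14 \|W\|_\infty : W \in \cW, \ \Lambda_{1/4}(V+W) \cap [0,\infty) \not= \emptyset \}.
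\end{align*}
These formulas are modeled on McShane's extension of Lipschitz functions \cite{mc}.

\begin{definition}
We set $\beta(V) = \max \{ p(V), -q(V), 0 \}$ and call $V$ balanced if $\beta(V) = 0$.
\end{definition}

\begin{lemma}\label{pqlem}
{\rm (a)} We have $-\infty < p(V) \le q(V) < \infty$.
\\
{\rm (b)} For $W \in \cW$, $|p(V+W) - p(V) + W(0)| \le \frac14 \|W\|_\infty$, and likewise for $q$.
\\
{\rm (c)} The functions $p$, $-q$, and $\beta$ are upper semicontinuous.
\\
{\rm (d)} For every $V$, there is $E \in \R$ such that $V - E$ is balanced.
\\
{\rm (e)} If $V$ is balanced, then $\Lambda_{1/5}(V) \subseteq \{0\}$.
\end{lemma}

\begin{proof}
(a) Let $W$ and $W'$ be competitors in the definitions of $p(V)$ and $q(V)$, respectively. Thus $H_{V+W} \chi = \lambda \chi'$ and $H_{V+W'} \xi = \lambda' \xi'$, where $\lambda \le 0 \le \lambda'$ and all four vectors lie in $B_{1/4}$. A computation of Hellmann--Feynman type gives
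\begin{align*}
0 \le \lambda' \langle \xi', \chi \rangle - \lambda \langle \xi, \chi' \rangle & = \langle \xi, (W'-W) \chi \rangle \\
& \le (W'(0) - W(0)) \langle 1_S \xi, 1_S \chi \rangle + \tfrac{1}{16} \|W'-W\|_\infty .
\end{align*}
By \eqref{overlap},
\begin{equation}\label{sep}
W(0) - W'(0) \le \tfrac17 \|W' - W\|_\infty ,
\end{equation}
which implies $p(V) \le q(V)$. If $c \ge 4(2 + \|V\|_\infty)$, the identity $H_{V \pm c} \varphi = \pm c (\varphi \pm c^{-1} H_V \varphi)$ shows that the constants $-c$ and $c$ are competitors for $p(V)$ and $q(V)$, respectively. Hence $-\frac54 c \le p(V) \le q(V) \le \frac54 c$.

(b) A sequence $W_1$ is a competitor for $V+W$ if and only if $W + W_1$ is one for $V$. Now use the triangle inequality.

(c) Let $V_k \to V$, and take one $c$ as above for all $k$. By \eqref{sep} with $W = -c$, each competitor $W'$ for $q(V_k)$ obeys
$$
W'(0) + \tfrac14 \|W'\|_\infty \ge -\tfrac87 c + \tfrac{3}{28} \|W'\|_\infty .
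$$
So competitors $W_k'$ that realize $q(V_k)$ up to $1/k$ are uniformly bounded. Their pointwise limit points are competitors for $q(V)$. As $\|\cdot\|_\infty$ is lower semicontinuous, $q(V) \le \liminf q(V_k)$. The argument for $p$ is symmetric.

(d) By (b), $E \mapsto p(V-E)$ is continuous and tends to $\pm\infty$ as $E \to \pm\infty$. At a zero of this function, $V - E$ is balanced by (a).

(e) Suppose $H_V \chi = \lambda \chi'$ with $\chi, \chi' \in B_{1/5}$ and $\lambda > 0$. For small $\tau > 0$, we have $H_{V-\tau} \chi = \lambda (\chi' - \tau \lambda^{-1} \chi)$, and the vector in parentheses lies in $B_{1/4}$. Thus $q(V) \le -\frac34 \tau < 0$. In the same way, $\lambda < 0$ implies $p(V) > 0$.
\end{proof}

Call a compact set $U \subseteq \Omega$ \emph{separated} if the sets $T^n U$, $n \in S$, are pairwise disjoint, and denote their union by $\widehat U$. Distinct visits of an orbit to such a set are more than $2R$ steps apart. Call a set $A$ \emph{wandering} if $T^n A \cap A = \emptyset$ for all $n \not= 0$.

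\begin{prop}\label{balprop}
Let $U$ be separated and a disjoint union of compact sets $U_1, \ldots, U_m$. Suppose that $f \in C(\Omega)$, $E_1, \ldots, E_m \in \R$, and $\beta(V_{f,\omega} - E_j) \le b$ for all $j$ and all $\omega \in U_j$. Then there is $g \in C(\Omega)$ with $\|g - f\|_\infty \le \frac43 b$ such that for every $j$,
\begin{itemize}
\item[{\rm (i)}] $V_{g,\omega} - E_j$ is balanced for all $\omega \in U_j$,
\item[{\rm (ii)}] $K(g) \cap U_j$ is wandering.
\end{itemize}
If $U$ is clopen, we can arrange that $g = f$ outside $\widehat U$.
\end{prop}

\begin{proof}
For $\omega \in U_j$, let
$$
P(\omega) = \max \{ p(V_{f,\omega} - E_j), -b \}, \qquad Q(\omega) = \min \{ q(V_{f,\omega} - E_j), b \}.
$$
Then $P \le Q$, $P$ is upper semicontinuous on $U$, and $Q$ is lower semicontinuous. By Hahn's insertion theorem for metric spaces, there is a continuous $t : U \to \R$ with $P \le t \le Q$. Set $h(T^n \omega) = t(\omega)$ for $\omega \in U$ and $n \in S$, and extend $h$ continuously to $\Omega$ with $\|h\|_\infty \le b$. If $U$ is clopen, extend it by zero. For $\omega \in U_j$ we have $V_{h,\omega} \in \cW$ and $V_{h,\omega}(0) = t(\omega)$, so Lemma~\ref{pqlem}(b) gives
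$$
\beta(V_{f+h,\omega} - E_j) \le b/4 .
$$
Repeat this with $(f+h, b/4)$ in place of $(f,b)$, and so on. The resulting functions converge uniformly to some $g$ with $\|g-f\|_\infty \le \frac43 b$. For $\omega \in U$, the tails of the series of corrections generate elements of $\cW$ whose norms tend to zero. Thus (i) follows from Lemma~\ref{pqlem}(b).

By Lemma~\ref{pqlem}(e), $E(V_{g,\omega}) = E_j$ for $\omega \in K(g) \cap U_j$. If $\omega$ and $T^n \omega$ both lie in this set and $n \not= 0$, then $|n| > 2R$, and $H_{g,\omega}$ has eigenvectors for $E_j$ within $\kappa/2$ of each of the orthonormal vectors $\varphi$ and $\varphi_n$. This is impossible, because the eigenvalues of \eqref{oper} are simple.
\end{proof}

The second perturbation argument is a variant of the instability of point spectrum found by Gordon \cite{g2} and by del Rio, Makarov, and Simon \cite{dms}.

\begin{lemma}\label{sweeplem}
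Let $\omega$ be recurrent and $V = V_{f,\omega} \in \cL$. For $s$ near $0$, let $W_s$ be supported in $[-N,N]$ and depend continuously on $s$, with $W_0 = 0$. Assume that
\begin{equation}\label{sign}
s \, (E(V+W_s) - E(V)) > 0 \quad \text{whenever } s \not= 0 \text{ and } V + W_s \in \cL .
\end{equation}
Then there are arbitrarily small $s$ with $V + W_s \notin \cL$. Condition \eqref{sign} holds for $W_s = s \delta_0$.
\end{lemma}

\begin{proof}
Whenever $V + W_s \in \cL$, let $\psi_s \in B_{\kappa/2}$ be an eigenvector and $E_s$ its eigenvalue. For $W_s = s\delta_0$ we have $(E_s - E_0) \langle \psi_s, \psi_0 \rangle = s \psi_s(0) \psi_0(0)$, which proves the last assertion.

There are $n_k$ with $|n_k| \to \infty$ and $T^{n_k} \omega \to \omega$. The vectors $\psi_0(\cdot - n_k)$ form a weakly null sequence of approximate eigenvectors of $H_V$, so $E_0 \in \sigma_{\mathrm{ess}}(H_V)$.

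Suppose that $V + W_s \in \cL$ for all small $s$. Choose $n_- < -N$ and $n_+ > N$ with $\psi_0(n_\pm) \not= 0$. By simplicity, every weak limit point of $\psi_s$ as $s \to 0$ is a non-zero multiple of $\psi_0$. So there are $c, s_0 > 0$ with $|\psi_s(n_\pm)| \ge c$ for $|s| \le s_0$. By continuity and \eqref{sign}, the values $E_s$, $|s| \le s_0$, cover an open interval $J$ containing $E_0$.

Let $H_+$ be the restriction of $H_V$ to $\{ n > n_+ \}$, and let $\rho$ be the spectral measure of its cyclic vector $\delta_{n_+ + 1}$. The restriction of $\psi_s$ satisfies
$$
(H_+ - E_s) \psi_s = - \psi_s(n_+) \delta_{n_+ + 1}.
$$
It follows that $\rho([E-\tau,E+\tau]) \le 4 c^{-2} \tau^2$ for all $E \in J$ and $\tau > 0$. Hence $\rho(J) = 0$, and $J$ does not meet the spectrum of $H_+$. The same is true for the restriction to $\{ n < n_- \}$. Since finite rank perturbations preserve the essential spectrum, $E_0 \notin \sigma_{\mathrm{ess}}(H_V)$, a contradiction.
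\end{proof}

\section{Recurrence and Absence of Eigenvalues}\label{secrec}

This section contains the proofs of Theorems~\ref{measthm} and \ref{topthm}.

\begin{proof}[Proof of Theorem~\ref{measthm}.]
\underline{(i) $\Rightarrow$ (ii)}: The measure $T_* \nu$ also satisfies (i). By \eqref{reduction}, it is therefore enough to fix $\varphi$ and show that $\nu(K(f)) = 0$ for generic $f$.

For a Borel set $A$, put $m_A(f) = \nu(K(f) \cap A)$. Since $\cL$ is closed, Fatou's lemma shows that $m_A$ is upper semicontinuous on $C(\Omega)$. Call $A$ \emph{negligible} if $m_A$ vanishes on a residual set. Equivalently, the open set $\{ m_A < \eta \}$ is dense for every $\eta > 0$. Countable unions of negligible sets are negligible. Let $f \in C(\Omega)$ and $\varepsilon, \eta > 0$ be arbitrary.

We first show that a compact wandering set $A$ is negligible. By Lemma~\ref{sweeplem}, the relatively open sets
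$$
\{ \omega \in A : V_{f,\omega} + s \delta_0 \notin \cL \}, \quad |s| < \varepsilon,
$$
cover the recurrent points of $A$. By regularity of $\nu$, there are disjoint compact sets $A_1, \ldots, A_k \subseteq A$ with $\nu(A \setminus \bigcup A_i) < \eta$, and numbers $|s_i| < \varepsilon$, such that $V_{f,\omega} + s_i \delta_0 \notin \cL$ on $A_i$. Choose $h_N \in C(\Omega)$ with $\|h_N\|_\infty \le \varepsilon$ that equals $s_i$ on $A_i$ and vanishes on $T^n A$ for $0 < |n| \le N$. For $\omega \in A_i$, we have $V_{f+h_N,\omega} \to V_{f,\omega} + s_i \delta_0$, so $\omega \notin K(f+h_N)$ for large $N$. By dominated convergence, $m_A(f+h_N) < \eta$ for large $N$.

Next we show that a separated set $U$ is negligible. By Lemma~\ref{pqlem}(c) and (d), $U$ has a finite open cover on whose $j$-th member $\beta(V_{f,\omega} - E_j) < \varepsilon$, for a suitable constant $E_j$. Choose disjoint compact subsets $U_j \subseteq U$ of these members with $\nu(U \setminus \bigcup U_j) < \eta$. Proposition~\ref{balprop} gives $g$ with $\|g-f\|_\infty \le \frac43 \varepsilon$ for which $A = K(g) \cap \bigcup U_j$ is a finite union of compact wandering sets. Then $A$ is negligible and $m_{U \setminus A}(g) < \eta$. The latter condition is open, so there are $g'$ arbitrarily close to $g$ with $m_A(g') = 0$ and $m_{U \setminus A}(g') < \eta$. For these, $m_U(g') < \eta$.

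The non-periodic points are covered by countably many separated sets, and periodic potentials have no eigenvalues. Thus $\Omega$ is negligible.

\medskip

\noindent\underline{(ii) $\Rightarrow$ (i)}: The set of non-recurrent points is the union of the closed sets
$$
N_r = \{ \omega : \mathrm{dist}(T^n \omega, \omega) \ge r \text{ for all } n \not= 0 \}, \quad r = 1, \tfrac12, \tfrac13, \ldots
$$
Let $O$ be an open ball of radius $r/3$. Let $f_0 \in C(\Omega)$ equal $5$ on $O$ and vanish outside the concentric ball of radius $2r/3$. If $\|f - f_0\|_\infty < 1$ and $\omega \in N_r \cap O$, then $V_{f,\omega}(0) > 4$ and $|V_{f,\omega}(n)| < 1$ for $n \not= 0$. The essential spectrum of $H_{f,\omega}$ then lies in $[-3,3]$, while its spectrum meets $(4,\infty)$. Hence
\begin{equation}\label{stable}
H_{f,\omega} \text{ has an eigenvalue if } \|f - f_0\|_\infty < 1 \text{ and } \omega \in N_r \cap O.
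\end{equation}
If (i) fails, we can choose $r$ and $O$ with $\nu(N_r \cap O) > 0$, and (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topthm}.]
Assume (i), and apply Theorem~\ref{measthm} to $\nu = \sum_{k \ge 1} 2^{-k} \delta_{\omega_k}$, where $\{\omega_k\}$ is a dense sequence of recurrent points. For generic $f$, the set of $\omega$ for which $H_{f,\omega}$ has no eigenvalues is then dense. It is a $G_\delta$ set by \eqref{reduction}, which proves (ii).

If (i) fails, Baire's theorem shows that some $N_r$ has an interior point. Center $O$ at this point. Then \eqref{stable} shows that (ii) fails.
\end{proof}

\section{Uniform Absence of Eigenvalues for Cantor Systems}\label{seccantor}

We now turn to Theorem~\ref{unifthm}. Throughout this section, $T$ is a minimal homeomorphism of a Cantor set. Thus every point is recurrent and none is periodic.

\subsection{Cutting the Orbits}

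We begin with a single operator $H = H_V$. For an integer interval $I = [x,x']$, write $I^\circ = I \setminus \{x,x'\}$ and
$$
[u,v]_n = u(n) v(n+1) - u(n+1) v(n), \qquad [u,v]_I = \max_{x \le n < x'} |[u,v]_n| .
$$

\begin{definition}
A vector $u \in \ell^2(\Z)$ is a $(y,\mu)$-profile on $I$ if
$$
\|u - \varphi_y\| \le \kappa, \qquad \|Hu\|_{I^\circ} < \mu, \qquad \|Hu\|_{I^\circ \setminus S_y} < \kappa \mu .
$$
The interval $I = [x,x']$ is $\eta$-good if there are an $(x,\eta)$-profile $u$ and an $(x',\eta)$-profile $v$ on $I$ with $[u,v]_I < 6 \kappa \eta$.
\end{definition}

Being $\eta$-good is an open condition on $V|_I$. The next lemma allows us to split a good interval without any loss in $\eta$.

\begin{lemma}\label{splitlem}
Let $I = [x,x']$ be $\eta$-good, let $x + 2R < y < x' - 2R$, and assume that $\Lambda_{1/10}(V(\cdot + y)) \subseteq \{0\}$. Suppose that
$$
H \chi = \lambda \chi' \ \text{ on } I^\circ, \qquad \|\chi - \varphi_y\| \le \kappa, \qquad \|\chi' - \varphi_y\| \le \kappa
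$$
for some $\lambda \in \R$. Then $[x,y]$ and $[y,x']$ are $\eta$-good, and there is $w$ with $\|w - \varphi_y\| \le \frac{1}{10}$ and $\|Hw\| < \eta$.
\end{lemma}

\begin{proof}
Let $u,v$ be as in the definition, and set $\mu = \max \{ \eta, 2|\lambda| \}$. Then $u,\chi,v$ are profiles on $I$ with parameter $\mu$ and centers $x,y,x'$. The sets $S_x, S_y, S_{x'}$ are disjoint, so
\begin{equation}\label{ends}
u(x), \, v(x') \ge 999 \kappa, \qquad |u(x')|, \, |v(x)|, \, |\chi(x)|, \, |\chi(x')| \le \kappa .
\end{equation}

We first estimate $M = \max \{ [\chi,u]_I, [\chi,v]_I \}$. We have
$$
[\chi,u]_n - [\chi,u]_{n-1} = \chi(n) (Hu)(n) - u(n) (H\chi)(n).
$$
Summing separately over $S_x$ and its complement gives
$$
\sum_{n \in I^\circ} |\chi(n) (Hu)(n)| \le \kappa \mu + (1+\kappa) \kappa \mu ,
$$
and the same bound holds for the other term, using $S_y$. Hence $[\chi,u]_n$ varies by at most $5 \kappa \mu$ over $x \le n < x'$. The same is true of $[\chi,v]_n$. Now use the identity
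$$
v(k) [\chi,u]_n + \chi(k) [u,v]_n + u(k) [v,\chi]_n = 0, \qquad k \in \{ n, n+1 \},
$$
with $(n,k) = (x'-1,x')$ and with $(n,k) = (x,x)$. By \eqref{ends}, both $|[\chi,u]_{x'-1}|$ and $|[\chi,v]_x|$ are at most $(6 \kappa \mu + M)/999$. Thus $M \le 5 \kappa \mu + (6 \kappa \mu + M)/999$, and so
\begin{equation}\label{wronsk}
M < 6 \kappa \mu .
\end{equation}

Next we truncate $\chi$. By \eqref{ends}, there are $c,c'$ with $|c|, |c'| \le 1/998$ such that $\chi - cu - c'v$ vanishes at $x$ and $x'$. Let $w = 1_I (\chi - cu - c'v)$. Since $S_y \subseteq I^\circ$,
$$
\|w - \varphi_y\| \le \kappa + \tfrac{2(1+\kappa)}{998} < \tfrac{1}{10}.
$$
The vector $Hw$ vanishes outside $I$ and equals $\lambda \chi' - cHu - c'Hv$ on $I^\circ$. Its values at $x$ and $x'$ are $w(x+1)$ and $w(x'-1)$. From
$$
u(x) w(x+1) = [u,w]_x = [u,\chi]_x - c' [u,v]_x
$$
together with \eqref{ends} and \eqref{wronsk}, we get $|w(x+1)| \le 6\mu/998$. The same bound holds for $w(x'-1)$. Therefore
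\begin{equation}\label{trunc}
\|Hw - \lambda 1_{I^\circ} \chi'\| \le \tfrac{14}{998} \mu < \tfrac{1}{70} \mu .
\end{equation}

If $|\lambda| \ge \eta/2$, then $\mu = 2|\lambda|$, and \eqref{trunc} gives $\|\lambda^{-1} Hw - \varphi_y\| \le \kappa + \frac{1}{35} < \frac{1}{10}$. This puts the non-zero number $\lambda$ in $\Lambda_{1/10}(V(\cdot+y))$, contrary to our assumption. So $|\lambda| < \eta/2$ and $\mu = \eta$. Now \eqref{trunc} yields $\|Hw\| < \eta$. By \eqref{wronsk}, the pairs $(u,\chi)$ and $(\chi,v)$ show that the two subintervals are $\eta$-good.
\end{proof}

\begin{prop}\label{cutprop}
Let $U$ be clopen and separated, $g \in C(\Omega)$, and $E \in \R$. Assume that $K(g) \cap U \not= \emptyset$ and that $\Lambda_{1/10}(V_{g,\omega} - E) \subseteq \{0\}$ for all $\omega \in U$. Then for every $L$, there is a clopen set $Y \subseteq U$ such that
\begin{itemize}
\item[{\rm (i)}] $T^n Y \cap Y = \emptyset$ for $0 < |n| \le L$,
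\item[{\rm (ii)}] $\Lambda_\kappa(V_{g+h,\omega} - E) = \emptyset$ for every $\omega \in U \setminus Y$ and every $h \in C(\Omega)$ that vanishes outside $Y$.
\end{itemize}
\end{prop}

\begin{proof}
Replacing $g$ by $g - E$, we assume $E = 0$. Consider the open set
$$
Z_\eta = \{ \omega \in U : \|H_{g,\omega} w\| < \eta \text{ for some } w \in B_{1/10} \}.
$$
For small $\eta > 0$, we have $T^n Z_\eta \cap Z_\eta = \emptyset$ for $0 < |n| \le L$. Otherwise, letting $\eta \to 0$ and taking weak limits, we would find $\omega$ and $n$ with $|n| > 2R$ such that the kernel of $H_{g,\omega}$ contains vectors within $\frac{1}{10}$ of each of $\varphi$ and $\varphi_n$. This contradicts simplicity. Fix such an $\eta$.

Given a non-empty clopen set $Y$ and $\omega \in \Omega$, a \emph{gap} is an interval $[x,x']$ whose endpoints are consecutive elements of $\{ n : T^n \omega \in Y \}$. By minimality, the gaps cover $\Z$ and their lengths $x' - x$ are bounded uniformly in $\omega$. Call $Y$ \emph{admissible} if $Y \subseteq Z_\eta$ and, for every $\omega$, every gap is $\eta$-good for $H_{g,\omega}$. An admissible set satisfies (i).

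Admissible sets exist. Take $\omega_0 \in K(g) \cap U$, with eigenvector $\psi \in B_{\kappa/2}$. Its eigenvalue is $0$ by assumption. For large $N \ge R$, the vector $u = 1_{[-N,N]} \psi \in B_{\kappa/2}$ obeys $\|H_{g,\omega_0} u\| < \kappa \eta$. Let $Y_0 \subseteq U$ be a clopen neighborhood of $\omega_0$ on which this inequality persists and whose gaps have length at least $2N+2$. The translates of $u$ to the two ends of a gap are profiles with vanishing Wronskian, so $Y_0$ is admissible.

Let $Y$ be admissible. Call $\omega \in U \setminus Y$ \emph{exceptional} if there are $\chi, \chi' \in B_\kappa$ and $\lambda \in \R$ with $H_{g,\omega} \chi = \lambda \chi'$ on $I^\circ$, where $I$ is the gap containing $0$. A function $h$ as in (ii) does not change the potential on $I^\circ$. So it remains to find an admissible set without exceptional points.

For integers $0 < j < \ell$, we define the following operation on an admissible set $Y$. Let $D$ be the clopen set of $\omega \in U \setminus Y$ for which $[-j,\ell-j]$ is a gap, and let $F$ be the set of exceptional points in $D$. The equation at the site $0$ bounds $\lambda$, so $F$ is compact by weak compactness of $B_\kappa$. Since $U$ is separated, Lemma~\ref{splitlem} applies with $y = 0$ at each $\omega \in F$. It shows that $\omega \in Z_\eta$ and that $[-j,0]$ and $[0,\ell-j]$ are $\eta$-good. These conditions are open in $\omega$, so they hold on a clopen set $F'$ with $F \subseteq F' \subseteq D$. Replace $Y$ by $Y \cup F'$. This splits some gaps of length $\ell$ into two good gaps and leaves all other gaps unchanged. The new set is therefore admissible.

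Start with $Y_0$. Let $\ell$ decrease from the maximal gap length of $Y_0$ to $2$, and for each $\ell$ perform the operation for $j = 1, \ldots, \ell-1$ in turn. Consider a gap of the final set, of length $\ell$ say. New gaps arise only from longer ones, so this gap was present during each of the operations $(\ell,j)$, and none of them split it. Hence none of its interior sites corresponds to an exceptional point.
\end{proof}

\subsection{Decoupling the Energies}

Proposition~\ref{cutprop} concerns one energy, whereas Proposition~\ref{balprop} produces several. We will treat them one at a time, by perturbations that do not affect the others. The \emph{transfer matrix} of a block $v \in \R^\ell$ at energy $E$ is
$$
\begin{pmatrix} E - v(\ell) & -1 \\ 1 & 0 \end{pmatrix} \cdots \begin{pmatrix} E - v(1) & -1 \\ 1 & 0 \end{pmatrix}.
$$
The following lemma is the reason for working with the sets $\Lambda_r$. It uses conjugacies close to the identity, as do the perturbation arguments in \cite{abd}.

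\begin{lemma}\label{conjlem}
For all $N$ and $M$, there is $C_0$ with the following property. Let $V - E$ and $V' - E$ be bounded by $M$. Suppose that $V = V'$ outside a union of disjoint intervals of $2N+1$ sites each, and that on each of these intervals $V$ and $V'$ have the same transfer matrix at $E$. If $C_0 \|V - V'\|_\infty \le \tau \le \frac14$ and $r \le \frac14$, then
$$
\Lambda_r(V' - E) \subseteq \Lambda_{r+\tau}(V - E).
$$
\end{lemma}

\begin{proof}
Let $A(n)$ and $A'(n)$ be the one-step transfer matrices of $V$ and $V'$ at $E$. By assumption, there are matrices $C(n)$ with $C(n+1) A'(n) = A(n) C(n)$ that equal the identity outside the intervals and at their left endpoints. They differ from the identity by $O(\|V - V'\|_\infty)$, with a constant depending only on $N$ and $M$.

Let $(H_{V'} - E) \chi = \lambda \chi'$ with $\chi, \chi' \in B_r$. The vectors $G(n) = C(n) (\chi(n), \chi(n-1))^t$ satisfy
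$$
G(n+1) = A(n) G(n) + \lambda \chi'(n) \, C(n+1) (1,0)^t .
$$
Eliminating the second component of $G$, we find $(H_V - E) \xi = \lambda \xi'$, where
\begin{align*}
\xi(n) & = C_{11}(n) \chi(n) + C_{12}(n) \chi(n-1), \\
\xi'(n) & = C_{11}(n+1) \chi'(n) - C_{21}(n) \chi'(n-1).
\end{align*}
Both $\|\xi - \chi\|$ and $\|\xi' - \chi'\|$ are $O(\|V - V'\|_\infty)$.
\end{proof}

Given distinct energies $E_1, \ldots, E_m$, let $\Psi : \R^\ell \to \mathrm{SL}(2,\R)^m$ send a block to its $m$ transfer matrices. Call a block \emph{regular} if $\Psi$ is a submersion there. A block containing a regular subblock is regular. The next lemma, including the choice of a two-valued block in its proof, is due to Avila and Damanik \cite[Section~3]{ad3}. We include a proof for completeness.

\begin{lemma}\label{reglem}
For $\ell = 4m+2$, the regular blocks form an open dense subset of $\R^\ell$.
\end{lemma}

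\begin{proof}
Let $y_j, z_j$ be the solutions of the difference equation at $E_j$ with $y_j(1) = z_j(0) = 1$ and $y_j(0) = z_j(1) = 0$. Then
$$
\Psi_j^{-1} \frac{\partial \Psi_j}{\partial v(n)} = \begin{pmatrix} -y_j(n) z_j(n) & -z_j(n)^2 \\ y_j(n)^2 & y_j(n) z_j(n) \end{pmatrix}.
$$
So the non-regular blocks form an algebraic set, and it suffices to find one regular block. A block is non-regular exactly when there are quadratic forms $Q_j$, not all zero, with $\sum_j Q_j(y_j(n),z_j(n)) = 0$ for $1 \le n \le \ell$.

Let $k = 2m+1$. Take $v = c$ on $[1,k]$ and $v = \tilde c$ on $[k+1,2k]$, where $c \not= \tilde c$ are both less than $\min E_j - 2$. Define $\zeta_j, \tilde\zeta_j > 1$ by $\zeta_j + \zeta_j^{-1} = E_j - c$ and $\tilde\zeta_j + \tilde\zeta_j^{-1} = E_j - \tilde c$. At $E_j$ there is a basis of solutions $u_j^\pm$ equal to $\zeta_j^{\pm n}$ on $[0,k+1]$, and a basis $\tilde u_j^\pm$ equal to $\tilde\zeta_j^{\pm n}$ on $[k,2k+1]$.

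Suppose there is a relation as above. The $k$ numbers $1, \zeta_j^{\pm 2}$ are distinct. By Vandermonde's determinant on $[1,k]$, each $Q_j$, as a quadratic polynomial, is a multiple of $u_j^+ u_j^-$. In the same way it is a multiple of $\tilde u_j^+ \tilde u_j^-$. If $Q_j \not= 0$, unique factorization shows that $u_j^+$ is proportional to $\tilde u_j^+$ or $\tilde u_j^-$. Comparing the values at $k$ and $k+1$ gives $\zeta_j = \tilde\zeta_j^{\pm 1}$, which contradicts $c \not= \tilde c$.
\end{proof}

Call $g \in C(\Omega)$ \emph{$N$-regular} if $V_{g,\omega}|_{[-N,N]}$ is regular for every $\omega$. By compactness, this is an open condition on $g$.

\begin{prop}\label{oneprop}
Let $g$ be $N$-regular for the energies $E_1, \ldots, E_m$, let $1 \le k \le m$, and let $U$ be clopen and separated. Assume that $\Lambda_{1/10}(V_{g,\omega} - E_k) \subseteq \{0\}$ for all $\omega \in U$. Then for every $\varepsilon \in (0,\frac14)$, there is $g' \in C(\Omega)$ with $\|g' - g\|_\infty \le \varepsilon$ such that $K(g') \cap U = \emptyset$ and
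\begin{equation}\label{others}
\Lambda_r(V_{g',\omega} - E_j) \subseteq \Lambda_{r+\varepsilon}(V_{g,\omega} - E_j) \quad \text{for } j \not= k, \ \omega \in \Omega, \ r \le \tfrac14 .
\end{equation}
\end{prop}

\begin{proof}
We may assume $K(g) \cap U \not= \emptyset$, as otherwise $g' = g$ works. Take $C_0$ from Lemma~\ref{conjlem} with $M = \|g\|_\infty + \max |E_j| + 1$. Choose $0 < \varepsilon' \le \varepsilon$ with $2 C_0 \varepsilon' \le \min \{ \varepsilon, \kappa/2 \}$.

Fix $\omega_* \in U$ and write $V_* = V_{g,\omega_*}$. A submersion has a continuous local right inverse through any given point. So for $(\omega,s)$ near $(\omega_*,0)$ there is $W_{\omega,s}$, supported in $[-N,N]$ and continuous in $(\omega,s)$, with $W_{\omega_*,0} = 0$, such that on $[-N,N]$,
\begin{itemize}
\item[(A)] $V_{g,\omega} + W_{\omega,s}$ and $V_{g,\omega} + s \delta_0$ have the same transfer matrix at $E_k$,
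\item[(B)] $V_{g,\omega} + W_{\omega,s}$ and $V_{g,\omega}$ have the same transfer matrix at $E_j$ for $j \not= k$.
\end{itemize}
We shrink the neighborhood so that $|s| \le \varepsilon'$ and $\|W_{\omega,s}\|_\infty \le \varepsilon'$ on it.

We claim that $V_* + W_{\omega_*,s_*} \notin \cL$ for some $s_*$ with $(\omega_*,s_*)$ in the interior of this neighborhood. If $V_* \notin \cL$, take $s_* = 0$. Otherwise $H_{V_*}$ has an eigenvector $\psi \in B_{\kappa/2}$, whose eigenvalue is $E_k$ by assumption. Suppose that $V_* + W_{\omega_*,s} \in \cL$, with eigenvalue $E_k + \lambda$. By (A) and Lemma~\ref{conjlem}, there are $\xi, \xi' \in B_\kappa$ with $(H_{V_* + s\delta_0} - E_k) \xi = \lambda \xi'$. Pairing with $\psi$ gives
$$
s \, \xi(0) \psi(0) = \lambda \langle \xi', \psi \rangle .
$$
Thus \eqref{sign} holds, and Lemma~\ref{sweeplem} proves the claim.

Since $\cL$ is closed, there are a clopen neighborhood of $\omega_*$ and an integer $N_*$ such that $V_{g,\omega} + W_{\omega,s_*} + W' \notin \cL$ for all $\omega$ in the neighborhood and all $W'$ that are bounded by $1$ and vanish on $[-N_*,N_*]$. Cover $U$ by finitely many of these neighborhoods and make them disjoint. We obtain continuous maps $\omega \mapsto s(\omega)$ and $\omega \mapsto W_\omega$ on $U$, bounded by $\varepsilon'$ and satisfying (A) and (B), and a single $N_* \ge N$ such that
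\begin{equation}\label{robust}
V_{g,\omega} + W_\omega + W' \notin \cL \quad \text{if } \omega \in U, \ \|W'\|_\infty \le 1, \ W'|_{[-N_*,N_*]} = 0 .
\end{equation}

Now take $Y$ from Proposition~\ref{cutprop} with $E = E_k$ and $L = N + N_*$. The clopen sets $T^n Y$, $|n| \le N$, are disjoint. Define
$$
g'(T^n \omega) = g(T^n \omega) + W_\omega(n) \quad \text{for } \omega \in Y, \ |n| \le N,
$$
and $g' = g$ elsewhere. Then $g'$ is continuous and $\|g' - g\|_\infty \le \varepsilon'$. Property (B) and Lemma~\ref{conjlem} give \eqref{others}. By \eqref{robust}, $K(g') \cap Y = \emptyset$. Finally, let $h = s(\cdot)$ on $Y$ and $h = 0$ elsewhere. For $\omega \in U \setminus Y$, property (A), Lemma~\ref{conjlem}, and Proposition~\ref{cutprop}(ii) give
$$
\Lambda_{\kappa/2}(V_{g',\omega} - E_k) \subseteq \Lambda_\kappa(V_{g+h,\omega} - E_k) = \emptyset ,
$$
and hence $\omega \notin K(g')$.
\end{proof}

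\subsection{Conclusion of the Argument}

\begin{proof}[Proof of Theorem~\ref{unifthm}.]
For each $\varphi \in \Phi$, the space $\Omega$ is a finite union of clopen separated sets $U$. By \eqref{reduction} and Baire's theorem, it suffices to show that each open set $\{ f : K(f) \cap U = \emptyset \}$ is dense. Let $f \in C(\Omega)$ and $\varepsilon > 0$.

By Lemma~\ref{pqlem}(c) and (d), there are a clopen partition $U_1, \ldots, U_m$ of $U$ and energies $E_j$ with $\beta(V_{f,\omega} - E_j) < \varepsilon$ on $U_j$. After merging pieces, the $E_j$ are distinct. Let $g_1$ be the function given by Proposition~\ref{balprop}, so that $\|g_1 - f\|_\infty \le \frac43 \varepsilon$.

We next achieve regularity without changing the energies. Let $\ell = 4m+2$. Each orbit visits $K(g_1) \cap U$ at most $m$ times. So there is $\omega_1$ such that the points $T^n \omega_1$, $1 - R \le n \le \ell + R$, avoid this compact set. Choose a clopen set $U'$ with $K(g_1) \cap U \subseteq U' \subseteq U$ that contains none of these points. Then $T^n \omega_1 \notin \widehat{U'}$ for $1 \le n \le \ell$. By Lemma~\ref{reglem}, there is an arbitrarily small $h \in C(\Omega)$, vanishing on $\widehat{U'}$, for which the block $V_{g_1+h,\omega_1}|_{[1,\ell]}$ is regular.

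Put $U_j' = U' \cap U_j$. For $\omega \in U_j'$, the sequence $V_{h,\omega}$ vanishes on $S$, so $\beta(V_{g_1+h,\omega} - E_j) \le \frac14 \|h\|_\infty$ by Lemma~\ref{pqlem}(b). Apply Proposition~\ref{balprop} to $g_1 + h$ and the clopen set $U'$. This does not alter the regular block, and by Lemma~\ref{pqlem}(e) it yields $g_2$ with $\|g_2 - g_1\|_\infty \le \frac43 \|h\|_\infty$ and
\begin{equation}\label{start}
\Lambda_{1/5}(V_{g_2,\omega} - E_j) \subseteq \{0\} \quad \text{for } \omega \in U_j', \ 1 \le j \le m .
\end{equation}
We take $h$ so small that $\|g_2 - g_1\|_\infty < \varepsilon$ and that $K(g_2)$, like $K(g_1)$, misses the compact set $U \setminus U'$. The set of $\omega$ for which $V_{g_2,\omega}|_{[1,\ell]}$ is regular is open and non-empty. By minimality, all orbits visit it with uniformly bounded gaps. Thus $g_2$ is $N$-regular for some $N$.

Starting from $g_2$, apply Proposition~\ref{oneprop} to $(U_k',E_k)$ for $k = 1, \ldots, m$ in turn. At step $k$, choose the size of the perturbation less than $\min \{ \varepsilon, \frac{1}{10} \}/m$, and so small that two open conditions are preserved: the function is $N$-regular, and its set $K(\cdot)$ misses $(U \setminus U') \cup U_1' \cup \cdots \cup U_{k-1}'$. The hypothesis on $\Lambda_{1/10}$ holds at step $k$ by \eqref{start} and \eqref{others}, because the earlier steps cost less than $\frac{1}{10}$ in the radius altogether. After $m$ steps, we arrive at a function $g$ with $K(g) \cap U = \emptyset$ and $\|g - f\|_\infty < 4\varepsilon$.
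\end{proof}

\section{Further Results and Comments}\label{secfrc}

\subsection{Singular Continuous Spectrum}\label{ss.sc}

We use two known results. Avila and Damanik \cite{ad} showed that if $\mu$ is a non-atomic ergodic measure, then for generic $f \in C(\Omega)$, the absolutely continuous spectrum of $H_{f,\omega}$ is empty for $\mu$-almost every $\omega$. Last and Simon \cite{ls} showed that for minimal $T$ and continuous $f$, the absolutely continuous spectrum does not depend on $\omega$. The ergodic measures of an infinite minimal system are non-atomic, so Theorems~\ref{unifthm} and \ref{measthm} have the following consequence.

\begin{theorem}
Let $T$ be a minimal homeomorphism of an infinite compact metric space $\Omega$, and let $\nu$ be any Borel probability measure on $\Omega$. For generic $f \in C(\Omega)$, $H_{f,\omega}$ has purely singular continuous spectrum for $\nu$-almost every $\omega$. If $\Omega$ is a Cantor set, then for generic $f$ this holds for every $\omega$.
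\end{theorem}

\subsection{A Question on Gordon Potentials}

Recall that $V$ is a Gordon potential if, for some $q_k \to \infty$, we have $|V(n) - V(n \pm q_k)| \le k^{-q_k}$ for $1 \le n \le q_k$. Boshernitzan and Damanik \cite{bd} asked whether their global repetition property, which all irrational rotations have, implies that for generic $f$ every $V_{f,\omega}$ is a Gordon potential. They expected a negative answer, and the following observation confirms this. We write $\langle x \rangle$ for the distance from $x$ to $\Z$.

\begin{prop}
Let $T\omega = \omega + \alpha$ on $\T = \R/\Z$, where $\langle q \alpha \rangle \ge e^{-Cq}$ for some $C$ and all $q \ge 1$. For every non-constant $f \in C(\T)$, there is $\omega$ such that $V_{f,\omega}$ is not a Gordon potential.
\end{prop}

\begin{proof}
View $f$ as a function on $\R$. Its group of periods is $d^{-1} \Z$ for some integer $d \ge 1$. Let $x_0$ be a minimum point of $f$. For small $c > 0$, the function $f(x) + c(x-x_0)^2$ attains its maximum over $[x_0,x_0+1]$ at an interior point $z$. Hence
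\begin{equation}\label{concave}
2f(z) - f(z+t) - f(z-t) \ge 2ct^2 \quad \text{for all small } t .
\end{equation}
Let $\omega = z - \alpha$, and suppose that $V_{f,\omega}$ is a Gordon potential. Since the forward orbit of $\omega$ is dense, every limit point of $q_k \alpha$ in $\T$ is a period of $f$. So $q_k \alpha \in t_k + d^{-1}\Z$ with $t_k \to 0$, and $|t_k| \ge d^{-1} \langle d q_k \alpha \rangle \ge d^{-1} e^{-Cdq_k}$. The Gordon condition at $n = 1$ and \eqref{concave} give $c t_k^2 \le k^{-q_k}$, which is false for large $k$.
\end{proof}

\subsection{Some Remarks on the Scope of the Results}

In general, the residual set in Theorem~\ref{measthm} has to depend on $\nu$, even if only invariant measures are considered. Let $T$ be the shift on $\Omega = [-1,1]^\Z$, let $f_0(\omega) = 2\omega_0$, and let $\|f - f_0\|_\infty < 1$. For $V \in [-1,1]^\Z$, the map
$$
\omega \mapsto \Big( \tfrac12 \big( V(n) - (f - f_0)(T^n \omega) \big) \Big)_{n \in \Z}
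$$
is a continuous self-map of $\Omega$. By the Schauder--Tychonoff theorem it has a fixed point $\omega$, and then $V_{f,\omega} = V$. Thus a compact invariant subset of $\Omega$ factors onto $[-1,1]^\Z$, and the product of uniform distributions lifts to an invariant measure on $\Omega$. For this measure the potential is independent and uniformly distributed, so $H_{f,\omega}$ almost surely has pure point spectrum by Kunz and Souillard \cite{ks}.

Our proof of Theorem~\ref{unifthm} uses clopen partitions in an essential way. We do not know whether its conclusion holds for all minimal shifts and skew-shifts on tori.

Finally, where the repetition properties hold, the Gordon argument of \cite{bd} excludes eigenvalues for all multiples $\lambda f$ at once. Our results extend to any prescribed countable set of coupling constants $\lambda$, by intersecting residual sets, but we do not obtain all $\lambda$ simultaneously.

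\end{document}
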